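\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sL}{\mathscr L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bb}{\mathbf b}
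\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Jac}{Jac}

\title{Loops and chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur attached to every smooth affine complex variety $X$ a
Batalin--Vilkovisky algebra $LH^*(X)$, built from formal loops and
conjecturally equal to the symplectic cohomology of $X$. We give a short
self-contained proof of his structure theorem for $LH^*(X)$, including the
unit, the contact filtration, the independence of the compactification,
and the integer grading defined by a volume form. The proof computes
$LH^*(X)$ with an explicit complex of semialgebraic chains. The fusion
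product places two cycles at two points of the plane, and the BV operator
turns a cycle once around.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Floer homology is often pictured as the homology of a loop space in the
middle dimension, generated by cycles whose dimension and codimension are
both infinite. For a smooth affine complex variety $X$ this picture has an
algebraic version, in which the loop space is the ind-scheme $\sL X$ of
formal loops $\Spec\C\ls t\to X$. Budur \cite{Budur} recently defined the
\emph{loop cohomology} $LH^*(X)$ as a renormalized Borel--Moore homology of
$\sL X$. He showed that it is a BV algebra, conjectured that this algebra
is the symplectic cohomology of $X$, and used it to construct mirrors of
log Calabi--Yau varieties.

These developments rest on the structure theorem
\cite[Theorem~1.1]{Budur}. Its proof, the only one known to us, runs
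through Sections~3--12 and the appendix of \cite{Budur}, and takes place in
derived $\infty$-categories of sheaves. We give a short proof in which
classes are represented by actual cycles.

\subsection{Loop cohomology and its algebra}
Following \cite{Budur}, we call $(M,D,A)$ a \emph{polarized SNC
compactification} of $X$ if $M$ is smooth and projective, $D=M\setminus X$
is a simple normal crossings divisor, and $A$ is an effective ample divisor
with support $D$. A loop $u$ in $X$ extends to an arc $\bar u$ in $M$. The
order of $\bar u^*A$ is the \emph{contact weight} of $u$.

A \emph{unital BV algebra} is an associative, unital, graded-commutative
algebra with an operator $\Delta$ of degree $-1$ such that $\Delta^2=0$,
$\Delta(1)=0$, and
\begin{equation}\label{eq:seven}
 \sum_{\varnothing\ne I\subset\{1,2,3\}}
      (-1)^{|I|}\,\epsilon_I\,\Delta(x_I)\,x_{I^c}=0
\end{equation}
for all homogeneous $x_1,x_2,x_3$. Here $x_I$ is the ordered product of the
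$x_i$ with $i\in I$, and $\epsilon_I$ is the Koszul sign of the shuffle
taking $x_1x_2x_3$ to $x_Ix_{I^c}$. After reordering factors,
\eqref{eq:seven} is the seven-term identity of \cite[\S12.1]{Budur}.

\begin{theorem}[Budur]\label{thm:main}
Let $X$ be a smooth affine complex variety.
\begin{enumerate}[(i)]
\item $LH^*(X)$ is a well-defined $\Z/2$-graded $\Q$-vector space. It
carries a canonical fusion product $\mu$ of degree $0$ and an operator
$\Delta$ of degree $-1$, with which it is a unital BV algebra. This BV
algebra does not depend on a compactification of $X$.
\item The contact weight of any polarized SNC compactification defines an
increasing exhaustive filtration $F_\bullet$ of $LH^*(X)$, with
$F_{-1}=0$, $\mu(F_P,F_Q)\subset F_{P+Q}$ and $\Delta(F_P)\subset F_P$.
\item There is a natural parity-preserving map
$\iota_X:H^*(X;\Q)\to LH^*(X)$. Its image is $F_0$, and $\iota_X(1)$ is the
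unit.
\item An algebraic volume form $\Omega$ without zeros refines the parity
grading to an integer grading $LH^*_\Omega(X)$, for which
\textup{(i)--(iii)} hold with integer degrees.
\end{enumerate}
\end{theorem}

We prove the theorem with a direct definition of $LH^*(X)$, $\mu$ and
$\Delta$, using no result of \cite{Budur}. We then check that these objects
coincide with the ones defined there (Proposition~\ref{prop:comparison}).
The later theorems of \cite{Budur}, on the contact spectral sequence and on
mirror symmetry, are not reproved here.

\subsection{The proof}
Loops with bounded poles form a scheme which is \'etale locally a product
$Y\times\A^J$, with $Y$ of finite type and $J$ countable. In \cite{Budur}
the dualizing complexes of the finite factors $Y$ are glued. The gluing
involves higher homotopies, which must then be carried through every later
construction. We glue semialgebraic chains instead. Their pullback along
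smooth maps is strictly functorial and they form an \'etale sheaf. The
result is an ordinary chain complex, on which pullback, pushforward and
cross product satisfy their usual identities as equalities.

To multiply, we use the families of maps to $X$ from the punctured formal
neighborhood of $k$ moving points of the $z$-line. We need one topological
fact about them: the dilations $z\mapsto\lambda z$ sweep any cycle with
bounded marked points into the fiber where all the points are at the origin
(Lemma~\ref{lem:contraction}). Such a cycle $\alpha$ therefore has a class
$\cl\alpha\in LH^*(X)$. The product of two classes is obtained by putting
representatives at two distinct points and applying $\cl{\ \cdot\ }$.
Associativity and commutativity follow at once, and \eqref{eq:seven}
follows from a linear relation among seven loops of framed configurations.
This replaces the relative complexes, their constructibility, and the
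restriction diagrams of \cite{Budur}.

For the unit, we observe that forgetting a marked point at which no pole is
allowed is a smooth map on finite factors. Pulling back along a segment
then gives the required homology (Proposition~\ref{prop:unit}). In
\cite[\S11.2]{Budur} the unit axiom is deduced from a computation of the
associated graded product in SNC coordinates. Here none of the algebraic
identities involves a compactification.

\subsection{Earlier work}
The theorem, and the idea of obtaining its operations from collision and
rotation of formal loops, are due to Budur. The multipoint families are
those of Kapranov--Vasserot \cite{KV}. The local product structure of
$\sL X$, its renormalized dualizing complex, and the dimension theory of a
volume form are due to Drinfeld \cite{Drinfeld}; for related
renormalizations see \cite{AK,Bouaziz}. Budur extended the product
structure and the dimension theory to the multipoint families
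\cite[\S\S7--8]{Budur}, and we reprove the part of this that we need. For
the product structure we follow the plan of Drinfeld and Budur, which
combines a Newton iteration with a lattice in the tangent module. We
shorten it by linearizing the family once and globally, and by making the
tangent module free over a ring of Laurent series. The resulting basis also
shows that the volume index is the order of an invertible Laurent series,
hence locally constant.

The topological ideas have precedents as well. Semialgebraic and
subanalytic chains are classical \cite{KS,SV,HLTV}. Geometric semi-infinite
cycles in Floer theory were suggested by Atiyah and developed analytically
by Lipyanskiy \cite{Lipyanskiy}. Sweeping a cycle by the circle is the BV
operator of Chas--Sullivan \cite{CS}. The relation among seven loops goes
back to Getzler \cite{Getzler}, and is checked by the same winding numbers
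in \cite[\S12.4]{Budur}. Lemma~\ref{lem:contraction} is a chain version of
the contraction principle for conic sheaves \cite[\S3.7]{KS}. That
factorization over the line gives operations indexed by little discs is a
general principle \cite[\S5.5]{HA}, applied for instance in
\cite{HY,Butson}. We have not seen the chain complex of
Section~\ref{sec:chains} used for formal loops, nor the argument for the
unit.

\subsection{Organization}
Section~\ref{sec:chains} defines chains on locally nice schemes.
Section~\ref{sec:families} shows that the collision families are locally
nice. Section~\ref{sec:loop} defines $LH^*(X)$, its filtration, and
$\iota_X$. Sections~\ref{sec:fusion} and~\ref{sec:bv} treat the fusion
product and the BV operator. Section~\ref{sec:volume} constructs the
integer grading and finishes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:comparison} compares our definitions with those of
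\cite{Budur}.

Apart from $M$, all schemes are affine over $\C$. Homology has rational
coefficients, and signs follow the Koszul rule. We put $n=\dim X>0$.

\section{Chains on locally nice schemes}\label{sec:chains}

In this section we recall semialgebraic chains, and extend them to schemes
that are locally of finite type up to an affine factor.

\subsection{Semialgebraic chains}
Let $Y$ be of finite type. An \emph{$i$-chain} on $Y$ is a finite rational
combination of oriented semialgebraic $i$-manifolds in $Y(\C)$, possibly
unbounded. Two combinations are identified if they agree outside a
semialgebraic set of dimension less than $i$. Equivalently, the space of
$i$-chains is
\[
 C_i(Y)=\varinjlim_{(E,E')}H^{\BM}_i(E\setminus E'),
\]
where $E'\subset E\subset Y(\C)$ are closed semialgebraic sets with
$\dim E\le i$ and $\dim E'<i$. The connecting maps
$H_i^{\BM}(E\setminus E')\to H^{\BM}_{i-1}(E')$ define the boundary
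$\partial$. We put $C(Y)=\bigoplus_iC_i(Y)$, graded by the parity of $i$.
The \emph{support} $|\xi|$ of a chain is the closure of the union of the
pieces of nonzero multiplicity; it contains $|\partial\xi|$. A chain can be
multiplied by a rational-valued constructible function. We use the
following standard properties; see \cite[\S9.2]{KS}, \cite[\S3]{SV} and
\cite[\S3]{HLTV}.

\begin{enumerate}[(C1)]
\item The homology of $C(Y)$ is $H^{\BM}_*(Y(\C))$. The chains with compact
support compute $H_*(Y(\C))$.
\item A smooth morphism $g$ induces functorially a chain map $g^*$. It
takes inverse images, with the complex orientation on the fibers, and
$|g^*\xi|=g^{-1}|\xi|$.
\item Any morphism $f:Y'\to Y$ induces functorially a linear map $f_*$. It
counts with signs the preimages of a general point, and
$|f_*\xi|\subset\overline{f(|\xi|)}$. The equality
$\partial f_*\xi=f_*\partial\xi$ holds on every open semialgebraic set over
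which $f:|\xi|\to Y(\C)$ is proper.
\item Pushforward commutes with smooth pullback in Cartesian squares. The
cross product $C(Y)\otimes C(Y')\to C(Y\times Y')$ is an associative and
graded-commutative chain map. It commutes with pullback and pushforward,
and $|\xi\times\eta|\subset|\xi|\times|\eta|$.
\item If $g$ is \'etale, then $g_*g^*\xi=\deg_g\cdot\,\xi$, where
$\deg_g(y)=\#g^{-1}(y)$.
\end{enumerate}

Property (C1) follows from semialgebraic triangulation \cite[\S9.2]{BCR}.
For (C3), let $\xi$ be defined on $(E,E')$. By Hardt's triviality theorem
\cite[\S9.3]{BCR}, the map $E\to\overline{f(E)}$ is a finite covering
outside a closed subset of the target which has dimension less than $i$ and
contains $f(E')$. There $f_*\xi$ is the proper pushforward. With this
description, (C2)--(C5) are the usual properties of Borel--Moore homology,
applied to the sets $E\setminus E'$.

\subsection{Finite factors and descent}
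As in \cite{Drinfeld,Budur}, a scheme $U$ is \emph{nice} if
$U\cong Y_0\times\A^J$ with $Y_0$ of finite type and $J$ at most countable.
Given such a decomposition, the \emph{finite factors} of $U$ are the
projections $\pi:U\to Y=Y_0\times\A^{J_0}$ for finite $J_0\subset J$.
Finitely many polynomials involve finitely many variables, and this has two
consequences.

\begin{enumerate}[(F1)]
\item A morphism from $U$ to a scheme of finite type factors uniquely
through every large finite factor.
\item Let $U'\to U$ be finitely presented. For every large finite factor
$Y$ it is the base change of a morphism $Y'\to Y$ of finite type. So $U'$
is nice, with finite factors $Y'$. If $U'\to U$ is \'etale, surjective, or
a closed immersion, then so is $Y'\to Y$, by restriction to the zero
section.
\end{enumerate}

A \emph{chart} of a scheme $S$ is an \'etale morphism $U\to S$ with $U$
nice, and an \emph{atlas} is a surjective chart. We call $S$ \emph{locally
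nice} if it has an atlas. This property passes to products and, by (F2), to
schemes finitely presented over $S$.

\begin{definition}
A morphism $S'\to S$ is a \emph{submersion} if
$S'(R)\to S'(R_0)\times_{S(R_0)}S(R)$ is onto for every surjection
$R\to R_0$ of finite-dimensional local $\C$-algebras.
\end{definition}

Submersions are stable under composition and base change. They include
\'etale maps and finite-factor projections. Between schemes of finite type,
they are exactly the smooth morphisms \cite[17.14.2]{EGA}.

\begin{lemma}\label{lem:smooth}
Let $g:U'\to U$ be a submersion of nice schemes. If $g$ induces a map
$Y'\to Y$ of finite factors, this map is smooth.
\end{lemma}
\begin{proof}
Given a lifting problem for $Y'\to Y$, send its $R_0$-point to $U'$ by the
zero section. Solve the problem for the submersion $U'\to Y$, and project
the solution to $Y'$.
\end{proof}

For nice $U$ put $C(U)=\varinjlim_YC(Y)$, the colimit over the finite
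factors under pullback. By (F1) and Lemma~\ref{lem:smooth}, a submersion
$g:U'\to U$ induces functorially a chain map $g^*:C(U)\to C(U')$. The case
$g=\id$ shows that $C(U)$ does not depend on the decomposition of $U$.

\begin{definition}
Let $S$ be locally nice. A \emph{chain} $\xi$ on $S$ is a choice of
$\xi_U\in C(U)$ for each submersion $U\to S$ with $U$ nice, compatible with
pullback along submersions over $S$. Chains form a parity-graded complex
$C(S)$, whose homology we denote by $H(S)$.
\end{definition}

For nice $S$ this agrees with the previous definition.

\begin{lemma}[Descent]\label{lem:descent}
If $U\to S$ is an atlas, then $\xi\mapsto\xi_U$ identifies $C(S)$ with the
set of $\eta\in C(U)$ such that $\pr_1^*\eta=\pr_2^*\eta$ on $U\times_SU$.
\end{lemma}
\begin{proof}
Write $g$ for the atlas. Suppose first that $S$ is of finite type. Then
$g^*$ is injective by (C5). If $\pr_1^*\eta=\pr_2^*\eta$, then
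\[
 g^*g_*\eta=\pr_{1*}\pr_2^*\eta=\pr_{1*}\pr_1^*\eta=(\deg_g\circ\, g)\,\eta,
\]
so $\eta$ is the pullback of $\deg_g^{-1}g_*\eta$. The case of nice $S$
follows by (F2) and passage to the colimit. In general, let $U'\to S$ be a
submersion with $U'$ nice. Then $U'\times_SU$ is an atlas of $U'$, so the
pullback of $\eta$ to it descends to a unique $\xi_{U'}$. By uniqueness
these elements form a chain, the only one with $\xi_U=\eta$.
\end{proof}

\subsection{Operations}
The support of $\xi_U$ is the inverse image of the support of a
representative on a finite factor. By (C2) these sets are the inverse
images of one subset $|\xi|\subset S(\C)$. Given a morphism $S\to B$, we
say that $\xi$ \emph{lies over} $E\subset B(\C)$ if $|\xi|$ maps into $E$.

\begin{proposition}\label{prop:operations}
Chains on locally nice schemes have the following operations.
\begin{enumerate}[(i)]
\item A submersion $g$ induces a chain map $g^*$, with
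$|g^*\xi|=g^{-1}|\xi|$. A finitely presented morphism $f$ induces a linear
map $f_*$. Both are functorial. There is a cross product, and
\textup{(C4)} holds with submersions in place of smooth morphisms.
\item For a finitely presented closed immersion $S'\to S$, pushforward
identifies $C(S')$ with the subcomplex of chains supported in $S'(\C)$.
\item Let $\phi:B'\to B$ be a morphism of schemes of finite type, and let
$f:S'\to S$ be its base change along some $S\to B$. Let $\xi\in C(S')$ lie
over a closed semialgebraic set $E\subset B'(\C)$. Then $f_*\xi$ lies over
$\overline{\phi(E)}$. If $\phi|_E$ is proper over the complement of a
closed semialgebraic set $E_0\subset B(\C)$, then
$\partial f_*\xi-f_*\partial\xi$ lies over $E_0$. In particular
$\partial f_*\xi=f_*\partial\xi$ if $E$ is compact.
\end{enumerate}
\end{proposition}
\begin{proof}
Pullback is defined by $(g^*\xi)_U=\xi_U$. Let $f:S'\to S$ be finitely
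presented and let $U\to S$ be a submersion with $U$ nice. Present
$S'\times_SU\to U$ by $f_Y:Y'\to Y$ as in (F2), with $Y$ so large that
$\xi$ has a representative on $Y'$. Define $(f_*\xi)_U$ by applying
$f_{Y*}$ to this representative. By base change (C4) and
Lemma~\ref{lem:smooth}, the result is independent of $Y$ and compatible
with submersions in $U$. The cross product is defined on the finite factors
of a product of atlases. It commutes with pullback, so it descends by
Lemma~\ref{lem:descent} and does not depend on the atlases.

By the same lemma, each remaining assertion can be checked on an atlas,
hence on one large finite factor. There it is (C2), (C3) or (C4). For
(iii), take $Y$ so large that $U\to B$ factors through it. Then
$Y'=Y\times_BB'$, and properness is stable under base change.
\end{proof}

\section{Collision families and their finite factors}\label{sec:families}

In this section we define the families in which loops collide and show that
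they are locally nice. Fix a closed embedding $X\subset\A^N$.

\subsection{Collision families}
For a $\C$-algebra $R$ and $a\in R^k$, $k\ge1$, put
\[
 q=\prod_{i=1}^k(z-a_i),\qquad
 \cO_a=\varprojlim_jR[z]/(q^j),\qquad \cK_a=\cO_a[1/q].
\]
Division by $q$ shows that $1,z,\ldots,z^{k-1}$ is a basis of $\cO_a$ over
$R\ps q$, and of $\cK_a$ over $R\ls q$. For $\bb\in\Z_{\ge0}^k$ and
$b\in\Z_{\ge0}$ define
\begin{align*}
 \cZ_\bb(R)&=\Bigl\{(a,u):a\in R^k,\ u\in X(\cK_a),\
        \prod_i(z-a_i)^{b_i}\,u\in\cO_a^N\Bigr\},\\
 \sL_b(R)&=X(R\ls t)\cap t^{-b}R\ps t^N.
\end{align*}
The functors $\sL_b$ and $\cZ_{(b,\ldots,b)}$ are affine schemes, with the
$a_i$ and the coefficients of $u$ as coordinates. If $b\ge\max b_i$, then
$\cZ_\bb$ is cut out of $\cZ_{(b,\ldots,b)}$ by the finitely many polar
coefficients of $\prod(z-a_i)^{b_i}u$. So all the \emph{pole inclusions}
$\cZ_\bb\subset\cZ_{\bb'}$, for $\bb\le\bb'$, are finitely presented closed
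immersions.

\begin{lemma}[Factorization, \cite{KV}]\label{lem:factorization}
There are the following mutually compatible identifications.
\begin{enumerate}[(i)]
\item The locus $a_1=a_2$ in $\cZ_{(b_1,b_2,b_3,\ldots)}$ is
$\cZ_{(b_1+b_2,b_3,\ldots)}$.
\item The families $\cZ_\bb\times\cZ_{\bb'}$ and $\cZ_{(\bb,\bb')}$ agree
over the affine open subset of $\A^k\times\A^{k'}$ where all $a_i-a'_j$ are
invertible.
\item Permutations relabel the families. The affine group of the line acts
on $\cZ_\bb$, sending $(a,u(z))$ to
$\bigl((\lambda a_i+\tau)_i,\ u((z-\tau)/\lambda)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), each of the two polynomials $q$ divides a power of the other, so
they give the same rings. Part (ii) is the Chinese remainder decomposition
$\cO_{(a,a')}=\cO_a\times\cO_{a'}$, in which $z-a_j'$ is a unit of $\cO_a$
and $z-a_i$ is a unit of $\cO_{a'}$. In (iii), the substitution changes
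each linear factor by a unit. All these maps are induced on completions by
the identity of $R[z]$ or by a substitution, so they are compatible.
\end{proof}

Write $|\bb|=\sum b_i$. By (i) and (iii), the restriction of $\cZ_\bb$ to
the line $\{(d,\ldots,d)\}\subset\A^k$ is $\A^1\times\sL_{|\bb|}$, with
$t=z-d$.

\subsection{The relative finite-factor theorem}

\begin{theorem}\label{thm:nice}
Every $\cZ_\bb$ is locally nice. Hence so is every $\sL_b$.
\end{theorem}

For $\sL_b$ this is \cite[Theorem~6.3]{Drinfeld}, and in general it is part
of \cite[Theorem~7.1]{Budur}. We begin with its linear case. The
construction of the idempotent below is taken from \cite[\S3.4]{Drinfeld}.

\begin{lemma}\label{lem:free}
Let $R$ be a finitely generated $\C$-algebra and let $\cE$ be a projective
$R\ls q$-module of finite constant rank. There are an \'etale cover
$\Spec R'\to\Spec R$ and a power $s=q^h$, $h\ge1$, such that
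$\cE\otimes_{R\ls q}R'\ls q$ is free over $R'\ls s$.
\end{lemma}
\begin{proof}
Write $\cE=eR\ls q^{N'}$ for an idempotent matrix $e$ with entries in
$q^{-h}R\ps q$, $h\ge1$. Put $\cE_j=\cE\cap q^jR\ps q^{N'}$. Define a
continuous $R$-linear operator on $\cE$ by $\Theta(v)=ev_+$, where $v_+$ is
$v$ with its negative powers deleted. Then
\[
 \Theta(\cE)\subset\cE_{-h},\qquad \Theta=\id\ \text{on }\cE_0.
\]
The $R$-module $\cE_{-h}/\cE_0$ is finitely generated, so $\Theta$
satisfies a monic equation $\chi_1$ on it. Hence $\chi(\Theta)=0$ on $\cE$
for $\chi(x)=(x-1)\chi_1(x)\,x$. By continuity this persists after any
change of $R$.

Over the henselization of $R$ at a maximal ideal, the finite algebra
$R[x]/(\chi)$ is a product of local rings. So it has an idempotent $g$ with
$g(0)=0$ and $g(1)=1$. Spreading out, and replacing $R$ by an \'etale
cover, we may assume that $g$ is defined over $R$. Then
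$\Lambda=g(\Theta)\cE$ is closed, is a direct summand of $\cE$ as an
$R$-module, and satisfies $\cE_0\subset\Lambda\subset\cE_{-h}$.

For $s=q^h$ we get $\cE_h\subset s\Lambda\subset\Lambda$. As $s\Lambda$ is
also a direct summand of $\cE$, we can write $\Lambda=\cP\oplus s\Lambda$.
The module $\cP$ is finitely generated, being a subquotient of
$\cE_{-h}/\cE_h$. It is flat, being a summand of $R\ls q^{N'}$. So it is
projective. Iterating the decomposition gives
$\Lambda=\prod_{j\ge0}s^j\cP$, and therefore
$\cE=\bigcup_js^{-j}\Lambda=\cP\otimes_RR\ls s$. A further Zariski cover
makes $\cP$ free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nice}]
It suffices to treat $\cZ=\cZ_{(b,\ldots,b)}$. For a vector or matrix $v$
over $\cK_a$, let $\nu(v)$ be the largest $j$ such that its entries lie in
$q^j\cO_a$, with $\nu(0)=\infty$. We write $v\equiv v'\pmod{q^j}$ for
$\nu(v-v')\ge j$.

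\emph{Step 1: estimates and Newton iteration.}
Let $f$ be a tuple of generators of the ideal $\mathcal I$ of $X$. By
smoothness, the map $\C[x]/\mathcal I^2\to\C[x]/\mathcal I$ of algebras has
a section. So there is a polynomial map $p:\A^N\to\A^N$ with
$p\equiv\id\bmod\mathcal I$ and $f\circ p\equiv0\bmod\mathcal I^2$. On
$q^{-b}\cO_a^N$ the order of a fixed polynomial is bounded below,
independently of $R$ and $a$. Taylor's formula therefore gives a constant
$c\ge0$ such that
\begin{gather}
 \nu(p(u)-u)\ge\nu(f(u))-c,\qquad
 \nu(f(p(u)))\ge2\nu(f(u))-c,\label{eq:newton}\\
 \nu(d\varphi(u))\ge-c,\qquad
 \nu(\varphi(u)-\varphi(u'))\ge\nu(u-u')-c,\label{eq:first}\\
 \nu\bigl(\varphi(u)-\varphi(u')-d\varphi(u'')(u-u')\bigr)
 \ge\nu(u-u')+\min\{\nu(u-u''),\nu(u'-u'')\}-c\label{eq:second}
\end{gather}
for $\varphi\in\{f,p\}$ and all $u,u',u''\in q^{-b}\cO_a^N$. Fix any
integer $r>3c$, and put $m=r+2c$.

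Suppose that $y\in q^{-b}\cO_a^N$ and $\nu(f(y))\ge r+c$. By
\eqref{eq:newton}, the sequence $y,p(y),p(p(y)),\ldots$ converges to a
point $\gamma\in X(\cK_a)$ with $\gamma\equiv y\pmod{q^r}$.

\emph{Step 2: projection to the tangent space.}
Let $\gamma\in X(\cK_a)\cap q^{-b}\cO_a^N$ and $e=dp(\gamma)$.
Differentiating the two congruences for $p$ shows that $e$ is the identity
on $\ker df(\gamma)$ and that $df(\gamma)e=0$. So $e$ is an idempotent with
image $\gamma^*T_X$. We claim that $u\mapsto e(u-\gamma)$ is a bijection
\begin{equation}\label{eq:log}
 X(\cK_a)\cap(\gamma+q^r\cO_a^N)\longrightarrow\gamma^*T_X\cap q^r\cO_a^N,
 \qquad\text{with}\quad e(u-\gamma)\equiv u-\gamma\pmod{q^m}.
\end{equation}

Write $p(\gamma+w)=\gamma+ew+Q(w)$. Let $v$ be in the target of
\eqref{eq:log}. By \eqref{eq:first} and \eqref{eq:second}, the map
\[
 \Psi_v(w)=v+(1-e)Q(w)
\]
sends $q^r\cO_a^N$ to itself and raises the order of differences by at
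least $r-2c>0$. So it has a unique fixed point.

If $u=\gamma+w$ is in the source of \eqref{eq:log}, then $p(u)=u$, that is,
$Q(w)=(1-e)w$. Since $\nu(Q(w))\ge2r-c\ge m$, the congruence follows. Also
$w$ is the fixed point of $\Psi_{ew}$, which proves injectivity.

Conversely, let $w$ be the fixed point of $\Psi_v$ and put $u=\gamma+w$.
Then $ew=v$ and $p(u)-u=eQ(w)$. This last vector has order at least $r$ and
is killed by $df(\gamma)$. So \eqref{eq:second} and \eqref{eq:newton} give
\[
 \nu\bigl(f(p(u))-f(u)\bigr)\ge\nu(p(u)-u)+r-c\ge\nu(f(u))+r-2c.
\]
By \eqref{eq:first} we have $\nu(f(u))\ge r-c$, so \eqref{eq:newton} gives
the same lower bound for $\nu(f(p(u)))$. Thus
$\nu(f(u))\ge\nu(f(u))+1$, which forces $f(u)=0$. This proves the claim.

\emph{Step 3: linearization.}
Let $T$ be the scheme of pairs $(a,y)$, where $y$ is a vector of linear
combinations of the $z^iq^j$ with $0\le i<k$ and $-b\le j<m$, subject to
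$\nu(f(y))\ge r+c$. It is of finite type. Apply Step~1 over the ring
$\cO(T)$ to the universal $y$. We obtain a loop $\gamma$ and an idempotent
$e=dp(\gamma)$, and we keep these letters for their pullbacks to any point
of $T$.

If $(a,u)\in\cZ(R)$, then the truncation $y$ of $u$ modulo $q^m$ defines a
point of $T(R)$ by \eqref{eq:first}. So a point of $\cZ$ is the same as a
point of $T$ together with $u\in X(\cK_a)$ such that
$u\equiv y\pmod{q^m}$. As $y\equiv\gamma\pmod{q^r}$, the substitution
$v=e(u-\gamma)$ and \eqref{eq:log} give
\begin{equation}\label{eq:linear}
 \cZ(R)=\bigl\{(a,y,v):(a,y)\in T(R),\ v\in\gamma^*T_X,\
                 v\equiv y-\gamma\pmod{q^m}\bigr\},
\end{equation}
functorially in $R$.

\emph{Step 4: the atlas.}
By Lemma~\ref{lem:free}, over an \'etale cover $T'=\Spec R'\to T$ the
module $\gamma^*T_X$ has a basis $\beta_1,\ldots,\beta_\ell$ over
$R'\ls s$. Write $v=\sum w_i\beta_i$ in \eqref{eq:linear}, with
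$w\in R\ls s^\ell$. The map $w\mapsto v$ and a left inverse of it are given
by fixed matrices over $R'\ls s$. So for some $h'$, independent of $R$, the
congruence in \eqref{eq:linear} forces $w\in s^{-h'}R\ps s^\ell$ and
depends only on $w$ modulo $s^{h'}R\ps s^\ell$. Therefore
\begin{equation}\label{eq:atlas}
 \cZ\times_TT'=Y\times\A^J.
\end{equation}
Here $Y\subset T'\times\A^{2h'\ell}$ is the closed subscheme defined by the
congruence, and $\A^J$ records the coefficients of $s^j$ in $w$ for
$j\ge h'$.
\end{proof}

\section{The loop complex and loop cohomology}\label{sec:loop}

We can now define loop cohomology, its contact filtration, and the map
$\iota_X$.

\begin{definition}
The \emph{loop complex} and the \emph{loop cohomology} of $X$ are
\[
 C(\sL X)=\bigcup_{b\ge0}C(\sL_b),\qquad
 LH^*(X)=H\bigl(C(\sL X)\bigr)=\varinjlim_bH(\sL_b).
\]
The union is taken along pushforward by the pole inclusions, and both
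spaces are graded by parity.
\end{definition}

\begin{lemma}\label{lem:embedding}
Let $\cZ'_\bb$ be the families defined by a second embedding of $X$. For
some $j\ge1$ there are finitely presented closed immersions
$\cZ_\bb\subset\cZ'_{j\bb}\subset\cZ_{j^2\bb}$ for all $\bb$, compatible
with Lemma~\ref{lem:factorization}. Hence $C(\sL X)$ does not depend on the
embedding.
\end{lemma}
\begin{proof}
Express each system of coordinates by polynomials of degree at most $j$ in
the other. This gives the inclusions, as subfunctors of the functor of all
pairs $(a,u)$ with $u\in X(\cK_a)$. On the larger member of either
inclusion, the coordinates that define the smaller one have bounded poles.
So the smaller one is cut out by finitely many polar coefficients.
\end{proof}

From now on we count these immersions among the pole inclusions.

\begin{definition}
Given a polarized SNC compactification $(M,D,A)$, let
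$F_P\subset LH^*(X)$ consist of the classes of cycles supported on loops of
contact weight at most $P$.
\end{definition}

Choose $r_0\ge1$ with $r_0A$ very ample, and a basis $s_0,\ldots,s_N$ of
sections of $\cO_M(r_0A)$ with $\operatorname{div}s_0=r_0A$. Embed $X$ by
the functions $s_j/s_0$. The $s_j$ have no common zero, so for a loop $u$
the minimum of $\ord_t(s_j/s_0)(u)$ over $0\le j\le N$ is
$-\ord_t\bar u^*s_0$. Thus $\sL_{r_0P}(\C)$ is the set of loops of contact
weight at most $P$, as observed in \cite[\S3.2]{Budur}. By
Proposition~\ref{prop:operations}(ii),
\begin{equation}\label{eq:filtration}
 F_{-1}=0,\qquad
 F_P=\operatorname{im}\bigl(H(\sL_{r_0P})\to LH^*(X)\bigr)\quad(P\ge0).
\end{equation}

The scheme $\sL_0$ is the arc space of $X$. Since $X$ is smooth, the map
$\sL_0\to X$, $u\mapsto u(0)$, is a submersion.

\begin{lemma}\label{lem:arcs}
Poincar\'e duality and pullback give isomorphisms
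$H^*(X;\Q)\cong H(X)\cong H(\sL_0)$.
\end{lemma}
\begin{proof}
Let $J_iX$ be the jet schemes of $X$. Let $X'\to X$ be the disjoint union
of finitely many affine opens which cover $X$ and have \'etale coordinates.
Then $\sL_0\times_XX'$ is an atlas of $\sL_0$, and the $J_iX\times_XX'$ are
cofinal among its finite factors. The same holds over $X'\times_XX'$.
Lemma~\ref{lem:descent} therefore gives $C(\sL_0)=\varinjlim_iC(J_iX)$.
Each map $J_{i+1}X\to J_iX$ is an affine bundle, so pullback along it is an
isomorphism on Borel--Moore homology.
\end{proof}

We define $\iota_X$ as the composite $H^*(X;\Q)\cong H(\sL_0)\to LH^*(X)$.
The class $\iota_X(1)$ is represented by the cycle $\one\in C(\sL_0)$
pulled back from a point.

\section{The fusion product}\label{sec:fusion}

In this section we construct the product and prove that it is associative,
graded-commutative and unital.

\subsection{Contraction to the central fiber}
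For a closed disc $\DD\subset\C$, let $C_\DD(\cZ_\bb)$ be the complex of
chains lying over $\DD^k$. A chain is \emph{bounded} if it belongs to one
of these complexes. For $\xi\in C(\sL_{|\bb|})$ and $d\in\C$, let
$\xi(d)\in C(\cZ_\bb)$ be the chain $\xi$ placed in the fiber over
$(d,\ldots,d)$. Write
\[
 \act:\Gm\times\cZ_\bb\to\cZ_\bb,\qquad
 (\lambda,a,u(z))\mapsto(\lambda a,u(z/\lambda)).
\]
The projection $\cZ_\bb\to\A^k$ is equivariant, so $\act$ is the base
change of the action $\Gm\times\A^k\to\A^k$. Hence
Proposition~\ref{prop:operations}(iii) applies to it.

\begin{lemma}[Contraction]\label{lem:contraction}
For $d\in\DD$, the map $C(\sL_{|\bb|})\to C_\DD(\cZ_\bb)$,
$\xi\mapsto\xi(d)$, is a quasi-isomorphism.
\end{lemma}
\begin{proof}
After a translation we may assume $d=0$. The map then identifies
$C(\sL_{|\bb|})$ with the subcomplex of chains lying over $0$. The interval
$(0,1]$ is a $1$-chain on $\Gm$ with boundary $[1]$. Put
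\[
 K\alpha=\act_*\bigl((0,1]\times\alpha\bigr).
\]
As $\DD$ is convex, $K$ preserves $C_\DD(\cZ_\bb)$. It also preserves the
subcomplex. The map $(0,1]\times\DD^k\to\C^k$,
$(\lambda,a)\mapsto\lambda a$, is proper over $\C^k\setminus\{0\}$ because
$\DD$ is compact. Since
$\partial((0,1]\times\alpha)=[1]\times\alpha-(0,1]\times\partial\alpha$,
Proposition~\ref{prop:operations}(iii) shows that
$\partial K\alpha+K\partial\alpha-\alpha$ lies over $0$. So $K$ contracts
the quotient complex.
\end{proof}

Letting $\DD$ grow, we see that $\xi\mapsto\xi(0)$ is a quasi-isomorphism
from $C(\sL_{|\bb|})$ to the complex of bounded chains. A bounded cycle
$\alpha$ thus has a class
\[
 \cl\alpha\in H(\sL_{|\bb|}).
\]
This class is compatible with pushforward by relabelings, diagonals and
pole inclusions, since these maps carry $\xi(0)$ to $\xi(0)$. For a cycle
$\xi$ we have $\cl{\xi(d)}=[\xi]$ for every $d$, because $\xi(d)-\xi(0)$
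bounds the chain $[0,d]\times\xi$ on
$\A^1\times\sL_{|\bb|}\subset\cZ_\bb$.

\subsection{Associativity and graded commutativity}
Let $j$ and $j'$ be the open immersions of the common locus of
Lemma~\ref{lem:factorization}(ii) into $\cZ_\bb\times\cZ_{\bb'}$ and
$\cZ_{(\bb,\bb')}$. For $\alpha\in C(\cZ_\bb)$ and $\beta\in C(\cZ_{\bb'})$
put
\[
 \alpha*\beta=j'_*j^*(\alpha\times\beta)\in C(\cZ_{(\bb,\bb')}).
\]
This operation is associative. Indeed, by base change, either bracketing of
a triple product restricts the triple cross product to the locus where the
three groups of points are pairwise disjoint, and then pushes it forward.
In the same way $*$ commutes with pushforward by diagonals and pole
inclusions, and it is graded-commutative up to relabeling. If $\alpha$ and
$\beta$ lie over disjoint discs, then $\alpha*\beta$ is bounded and the
Leibniz rule holds for it, by Proposition~\ref{prop:operations}(iii).

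\begin{definition}
For cycles $\xi$ on $\sL_b$ and $\eta$ on $\sL_{b'}$, regard $\xi(1)$ and
$\eta(-1)$ as cycles on $\cZ_{(b)}$ and $\cZ_{(b')}$, and put
\[
 [\xi]\,[\eta]=\cl{\xi(1)*\eta(-1)}\in H(\sL_{b+b'}).
\]
This depends only on the two classes, by the Leibniz rule. It commutes with
pole inclusions, so it defines the \emph{fusion product} $\mu$ on
$LH^*(X)$.
\end{definition}

\begin{proposition}\label{prop:ring}
Let $\alpha\in C_\DD(\cZ_\bb)$ and $\beta\in C_{\DD'}(\cZ_{\bb'})$ be
cycles, where $\DD\cap\DD'=\varnothing$. Then
\begin{equation}\label{eq:multiplicative}
 \cl{\alpha*\beta}=\cl\alpha\,\cl\beta.
\end{equation}
The fusion product is associative and graded-commutative.
\end{proposition}
\begin{proof}
Choose $d\in\DD$ and $d'\in\DD'$. By Lemma~\ref{lem:contraction}, $\alpha$
and $\beta$ are homologous, over their own discs, to cycles $\xi(d)$ and
$\eta(d')$. The Leibniz rule gives
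$\cl{\alpha*\beta}=\cl{\xi(d)*\eta(d')}$. By compatibility with diagonals,
the right side can be computed on the two-point family
$\cZ_{(|\bb|,|\bb'|)}$. Over the set of distinct pairs of points, this
family is a product with fiber $\sL_{|\bb|}\times\sL_{|\bb'|}$. Join
$(d,d')$ to $(1,-1)$ by a polygonal path $c$ in that set. The pushforward
of $c\times\xi\times\eta$ is a bounded chain with boundary
$\xi(1)*\eta(-1)-\xi(d)*\eta(d')$. This proves \eqref{eq:multiplicative}.

Relabeling $\xi(1)*\eta(-1)$ and applying \eqref{eq:multiplicative} gives
graded commutativity. Applying \eqref{eq:multiplicative} to the two
bracketings of $\xi_1(1)*\xi_2(2)*\xi_3(3)$ gives associativity.
\end{proof}

\subsection{The unit}

\begin{proposition}\label{prop:unit}
For every cycle $\xi$ on $\sL_b$ we have $[\one]\,[\xi]=[\xi]$ in
$H(\sL_b)$.
\end{proposition}
\begin{proof}
Let $S\subset\cZ_{(0,b)}$ be the locus $a_2=0$. At a point of $S(R)$, the
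entries of $u$ lie in the subring $\cO_a[1/z]$ of $\cK_a$. Since $z$
divides $q$, this subring maps to $R\ls z$. Expansion at the origin thus
defines
\[
 g:S\to\A^1\times\sL_b,\qquad (a_1,u)\mapsto(a_1,u|_{R\ls z}).
\]

We claim that $g$ is a submersion. Let $R$ be a finite-dimensional local
algebra, so that $a_1$ is nilpotent or invertible. In the first case
$\cO_a=R\ps z$ and $\cK_a=R\ls z$, and the fiber of $g$ on $R$-points is a
single point. In the second case the fiber is $X(R\ps{z-a_1})$, by
Lemma~\ref{lem:factorization}(ii). Such arcs lift along $R\to R_0$ because
$X$ is smooth. This proves the claim.

Therefore $g^*([0,1]\times\xi)$ is a bounded chain. The map $g$ is the
identity of $\sL_b$ over $a_1=0$, and the projection
$\sL_0\times\sL_b\to\sL_b$ over $a_1=1$. By base change,
\[
 \partial\,g^*([0,1]\times\xi)=\one(1)*\xi(0)-\xi(0)
\]
on $\cZ_{(0,b)}$. Now apply $\cl{\ \cdot\ }$ and
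\eqref{eq:multiplicative}.
\end{proof}

\section{The BV operator}\label{sec:bv}

In this section we define $\Delta$ by rotation and prove the BV identities.

\begin{definition}
Let $[S^1]$ be the counterclockwise unit circle in $\C^*$. For a chain
$\alpha$ on $\sL_b$, or a bounded chain on $\cZ_\bb$, put
\[
 \Delta\alpha=\act_*([S^1]\times\alpha).
\]
\end{definition}

By Proposition~\ref{prop:operations}(iii), $\Delta$ preserves boundedness
and $\partial\Delta=-\Delta\partial$. It commutes with pole inclusions and
with $\xi\mapsto\xi(0)$. So $\Delta$ acts on each $H(\sL_b)$ and on
$LH^*(X)$, and for every bounded cycle $\alpha$ we have
\begin{equation}\label{eq:rotation}
 \cl{\Delta\alpha}=\Delta\cl\alpha.
\end{equation}

\begin{proposition}\label{prop:bv}
$(LH^*(X),\mu,\Delta)$ is a unital BV algebra.
\end{proposition}
\begin{proof}
\emph{Step 1: the square.}
We have $\Delta^2\xi=\act_*(\tau\times\xi)$, where $\tau$ is the
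pushforward of $[S^1]\times[S^1]$ under the multiplication of $\Gm$. This
is a $2$-chain supported on a circle, so it is zero.

\emph{Step 2: loops of framed configurations.}
Let $x_i=[\xi_i]\in H(\sL_{b_i})$ be homogeneous, $i=1,2,3$. Put
\[
 B=\{(a,\lambda)\in\A^3\times\Gm^3:a_i\ne a_j\text{ for }i\ne j\}.
\]
Factorization and the parameters $t_i=(z-a_i)/\lambda_i$ identify
$B\times\prod_i\sL_{b_i}$ with $B\times_{\A^3}\cZ_\bb$. Let $\phi$ be the
projection to $\cZ_\bb$. For a compact $1$-cycle $c$ on $B$, the class
\[
 \Phi(c)=\cl{\phi_*(c\times\xi_1\times\xi_2\times\xi_3)}
\]
is linear in $c$. It depends only on the class of $c$ in $H_1(B(\C))$, by
(C1) and Proposition~\ref{prop:operations}(iii).

Fix a nonempty $I\subset\{1,2,3\}$. Put $d_i=i$ for $i\in I$ and
$d_i=10+i$ for $i\notin I$. Let $c_I$ be the loop in $B(\C)$, parametrized
by $\lambda\in S^1$, with
\[
 (a_i,\lambda_i)=(\lambda d_i,\lambda)\quad(i\in I),\qquad
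 (a_i,\lambda_i)=(d_i,1)\quad(i\notin I).
\]
Let $\alpha$ and $\beta$ be the ordered $*$-products of the $\xi_i(d_i)$
over $I$ and over $I^c$; omit $\beta$ if $I^c$ is empty. Up to relabeling,
\[
 \phi_*(c_I\times\xi_1\times\xi_2\times\xi_3)
   =\epsilon_I\,(\Delta\alpha)*\beta.
\]
Indeed, both sides are the pushforward of
$[S^1]\times\xi_1\times\xi_2\times\xi_3$ by the same map, and $\epsilon_I$
comes from shuffling the factors. The cycles $\Delta\alpha$ and $\beta$ lie
over the disjoint discs $|z|\le3$ and $|z-12|\le1$. So
\eqref{eq:multiplicative} and \eqref{eq:rotation} give
\[
 \Phi(c_I)=\epsilon_I\,\Delta(x_I)\,x_{I^c}.
\]

\emph{Step 3: the seven-term identity.}
The space $B(\C)$ is the complement of six hyperplanes in $\C^6$. So a
class in $H_1(B(\C))$ is determined by the winding numbers of the six
functions $a_i-a_j$ and $\lambda_i$. Along $c_I$, the function $a_i-a_j$
winds once if $i,j\in I$, and $\lambda_i$ winds once if $i\in I$. All other
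winding numbers vanish. For $\sum_I(-1)^{|I|}c_I$ the winding numbers are
therefore $1-1$ and $-1+2-1$. This cycle is a boundary, and applying $\Phi$
gives \eqref{eq:seven}. Finally, \eqref{eq:seven} with $x_1=x_2=x_3=1$
gives $\Delta(1)=0$.
\end{proof}

\begin{example}[The multiplicative group]
Let $X=\Gm$. The loops $t^v(c_0+c_1t+\cdots)$ with $c_0\ne0$ form a cycle
$e_v$. Those with $c_0>0$ form a cycle $\eta_v$, which we orient by
increasing $c_0$. Rotation multiplies $c_0$ by $\lambda^{-v}$, and the map
$(\lambda,c_0)\mapsto\lambda^{-v}c_0$ from $S^1\times(0,\infty)$ to $\C^*$
has degree $v$. So $\Delta\eta_v=v\,e_v$ already on chains; compare
\cite[\S12.6]{Budur}.
\end{example}

\section{Volume indices}\label{sec:volume}

In this section we fix a volume form $\Omega$ on $X$ without zeros, and use
it to grade the complexes above by the integers.

\subsection{The index of a finite factor}
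For commensurable subspaces $L,L'$ of a vector space put
\[
 [L:L']=\dim L/(L\cap L')-\dim L'/(L\cap L').
\]
Let $a\in\C^k$ and $u\in X(\cK_a)$. The ring $\cK_a$ is a product of fields
of Laurent series, so $u^*T_X$ is free of rank $n$ over it. Let $L_u$ be
the $\cO_a$-span of a basis on which $\Omega$ takes a value in
$\cO_a^\times$. Over a field of Laurent series, $[L:gL]$ is the order of
$\det g$. So two choices of $L_u$ have relative dimension zero.

Let $S\to B$ be a collision family $\cZ_\bb\to\A^k$, a product of such
families, or a base change of either to a scheme of finite type. For a
product, use the direct sums of the spaces $u^*T_X$ and $L_u$. Let
$U\to S$ be a chart, and let $\pi:U\to Y$ be a finite factor through which
$U\to B$ factors. At a point $x\in U(\C)$ above $(a,u)$, the tangent space
to the fiber over $B$ is the lattice
$u^*T_X\cap\prod(z-a_i)^{-b_i}\cO_a^N$. It contains $\ker d_x\pi$ with
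finite codimension. Define the \emph{volume index}
\[
 \delta_\pi(x)=[L_u:\ker d_x\pi].
\]
The following rules are read off from this formula.
\begin{enumerate}[(V1)]
\item If a map of charts over $S$ induces $Y'\to Y$ on finite factors, then
$\delta_{\pi'}=\delta_\pi+\dim(Y'/Y)$. Indeed, $\ker d\pi/\ker d\pi'$ is
the relative tangent space of the smooth map $Y'\to Y$.
\item Under a base change or a pole inclusion, presented as in (F2), the
index is pulled back, since $\ker d\pi$ does not change. Under products the
indices add.
\item The identifications of Lemma~\ref{lem:factorization} preserve the
index, also when $\lambda$ and $\tau$ are functions on $B$, since on each
fiber they preserve the pair $(u^*T_X,L_u)$.
\end{enumerate}

\begin{proposition}\label{prop:constant}
The index $\delta_\pi$ is the pullback of a locally constant function
$\delta_Y$ on $Y(\C)$.
\end{proposition}
\begin{proof}
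\emph{Step 1: reduction to one atlas.}
Suppose the assertion holds for one finite factor of one atlas $U_0$ of
$S$. By (V1) it holds for the large finite factors of $U\times_SU_0$. By
(F2) we can take such a factor to be an \'etale cover of a finite factor
$Y\times\A^j$ of $U$. By (V1) again, $\delta_\pi$ comes from a locally
constant function on this cover, hence on $Y\times\A^j$, hence on $Y$. With
(V2), it remains to treat the finite factor \eqref{eq:atlas}. We use the
notation of that construction, in which $r$ may be as large as we wish.

\emph{Step 2: passage to the tangent module at $\gamma$.}
For $x_1,x_2\in X$, let $\Jac(x_1,x_2)$ be the determinant of
$dp(x_1):T_{x_2}X\to T_{x_1}X$ with respect to $\Omega$. This regular
function equals $1$ on the diagonal. Since $u\equiv\gamma\pmod{q^r}$, we
have $\Jac(\gamma,u)\equiv1\pmod q$ for large $r$. Then
$e:u^*T_X\to\gamma^*T_X$ is an isomorphism carrying $L_u$ to a choice of
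$L_\gamma$.

Let $x$ lie over $y'\in T'(\C)$, and put
$\Lambda_{y'}=\sum_i\C\ps s\,\beta_i(y')$. Along the fiber of $\pi$ the
point $y'$ is fixed, so $v=e(u-\gamma)$ has differential $e$. Thus $e$
carries $\ker d_x\pi$ onto $s^{h'}\Lambda_{y'}$, and
\[
 \delta_\pi(x)=[L_\gamma:\Lambda_{y'}]+h'\ell.
\]

\emph{Step 3: an invertible Laurent series.}
Work over $R'$, and fix a basis $(\kappa_j)$ of $\cO_a$ over $R'\ps s$. The
ring $\cK_a$ is finite over $R'\ls s$, and a projective module of constant
rank over a semilocal ring is free. So, locally on $\Spec R'\ls s$, the
module $\gamma^*T_X$ has a $\cK_a$-basis $(\theta_i)$ with
$\Omega(\theta_1,\ldots,\theta_n)=1$. The generator
$\varpi=\bigwedge_{i,j}\kappa_j\theta_i$ of its determinant over $R'\ls s$
does not depend on this basis, because the determinant over $R'\ls s$ of a
$\cK_a$-linear map is the norm of its determinant over $\cK_a$. Hence
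$\varpi$ is defined globally, and
\[
 \beta_1\wedge\cdots\wedge\beta_\ell=\varepsilon\,\varpi
 \quad\text{for some }\varepsilon\in R'\ls s^\times.
\]
At $y'$ the element $\varpi$ generates the determinant of $L_\gamma$ over
$\C\ps s$, so $[L_\gamma:\Lambda_{y'}]=\ord_s\varepsilon(y')$. The orders
of $\varepsilon$ and $\varepsilon^{-1}$ are upper semicontinuous in $y'$
and have sum zero. So they are locally constant.
\end{proof}

\subsection{The integer grading}
Let $C^j(S)$ consist of the chains represented on each large finite factor
$Y$ of each chart by a chain of dimension $2\delta_Y-j$. By (V1) and
Lemma~\ref{lem:descent}, $C(S)=\bigoplus_jC^j(S)$. This refines the parity
grading, and $\partial$ has degree $1$. By (V2), pole inclusions have
degree $0$, so $C(\sL X)$ is graded, independently of the embedding. We
write $LH^*_\Omega(X)$ for $LH^*(X)$ with the resulting grading.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
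The space $LH^*(X)$ and the operations $\mu$, $\Delta$ were defined from an
embedding of $X$ alone. They do not depend on it, by
Lemma~\ref{lem:embedding} and their compatibility with pole inclusions.
With Propositions~\ref{prop:ring}, \ref{prop:unit} and~\ref{prop:bv}, this
proves (i). The product maps $H(\sL_b)\otimes H(\sL_{b'})$ to
$H(\sL_{b+b'})$, and $\Delta$ acts on each $H(\sL_b)$. So (ii) follows from
\eqref{eq:filtration}. Part (iii) follows from \eqref{eq:filtration},
Lemma~\ref{lem:arcs} and Proposition~\ref{prop:unit}.

For (iv), only the degrees remain to be checked. By (V2) and (V3), the
operations $\xi\mapsto\xi(d)$ and $*$ have degree $0$. Bounded chains form
a graded subcomplex, so $\cl{\ \cdot\ }$ and $\mu$ have degree $0$. The map
$\xi\mapsto[S^1]\times\xi$ has degree $-1$, for the index of
$\Gm\times\sL_b$ over $B=\Gm$. The map $\act$ is an automorphism over $B$
as in (V3), followed by a projection as in (V2). So $\Delta$ has degree
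$-1$. Finally, for the finite factor $X'$ in the proof of
Lemma~\ref{lem:arcs} we have $\ker d\pi=tL_u$, so $\delta_{X'}=n$. Hence
$\iota_X$ preserves degrees.
\end{proof}

\section{Comparison with normalized dualizing complexes}
\label{sec:comparison}

In this section we check that the objects above are the ones defined in
\cite{Budur}. Nothing in the previous sections depends on it.

We recall the definitions. Let $S$ be a stage $\sL_b$ or a collision
family. In \cite[\S\S3.6, 5.5]{Budur} a complex of sheaves on $S(\C)$,
which we denote by $\omega_S^{\mathrm n}$, is glued from the complexes
$\pi^{-1}\omega_Y$ on the charts by the purity isomorphisms of smooth maps.
Here $\omega_Y$ is the Verdier dualizing complex. It is either made
two-periodic or shifted by minus twice a volume index. Loop cohomology is
the colimit of the cohomology of
$R\Gamma(\sL_{r_0P}(\C),\omega^{\mathrm n})$ along the proper traces, and
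is filtered by the images of its terms \cite[\S4.2]{Budur}. The product and
the operator are recalled in the proof below.

\begin{proposition}\label{prop:comparison}
There is a canonical isomorphism from $LH^*(X)$ to the loop cohomology of
\cite{Budur}. It respects $F_\bullet$, $\iota_X$, $\mu$, $\Delta$, and the
grading defined by any $\Omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: the indices.}
On $\sL_b$, the volume index of \cite[\S3.7]{Budur} is
$[(\ker d_x\pi)^\perp:L_u^\perp]$, where the annihilators are taken in
$u^*\Omega^1_X\,dt$ for the residue pairing. This equals $\delta_\pi(x)$.
On a collision family, the index of \cite[\S6.1]{Budur} is normalized to be
the sum of these indices on each fiber. By (V2) and (V3), so is ours. The
remaining steps therefore apply in either grading.

\emph{Step 2: the map.}
The complex $\omega_Y$ is represented by the complex $\cC_Y$ of sheaves of
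subanalytic chains \cite[\S9.2]{KS}. In this model purity, proper trace and
exterior product are the pullback, pushforward and cross product of chains.
The complexes $\varinjlim_Y\pi^{-1}\cC_Y$ on the charts glue strictly, and
the result represents $\omega_S^{\mathrm n}$. Indeed, the higher homotopies
in the gluing data involve no choice, because
$\operatorname{Ext}^j(\omega_Y,\omega_Y)=H^j(Y(\C))=0$ for $j<0$; and the
periodic gluing data are the periodizations of these. A semialgebraic chain
is a section of the glued complex. We obtain a map
\[
 \kappa_S:C(S)\to R\Gamma(S(\C),\omega_S^{\mathrm n}),
\]
compatible with \'etale pullback, closed pushforward and cross product.

\emph{Step 3: $\kappa_S$ is a quasi-isomorphism.}
The space $\C^J$ is contractible and locally contractible, so pullback
along $Y(\C)\times\C^J\to Y(\C)$ does not change the cohomology of a
complex of sheaves \cite{HPT}. With (C1), this proves the assertion for
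nice $S$.

In general let $g:U\to S$ be an atlas, and let $U_i$ be the $(i+1)$-fold
fiber power of $U$ over $S$. These schemes are nice for $i\ge0$. The map
$g$ is a surjective local homeomorphism on complex points, so the target of
$\kappa_S$ satisfies \v Cech descent. It therefore suffices to show that
the product totalization of
\[
 C(S)\to C(U_0)\to C(U_1)\to\cdots
\]
is acyclic. The function $\deg_g$ is positive, bounded and lower
semicontinuous. So the chains supported over $\{\deg_g\le j\}$ form a
finite filtration $G_j$ of this double complex. Let $\pr:U_{i+1}\to U_i$
forget the first factor, for $i\ge-1$. Over $\{\deg_g=j\}$ it is a
$j$-sheeted covering. By (C3), $j^{-1}\pr_*$ commutes with $\partial$ on
$G_j/G_{j-1}$. By (C4) and (C5), it is a contracting homotopy there for the
\v Cech differential. So the totalization of each $G_j/G_{j-1}$ is
contractible, which proves the assertion.

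Passing to the colimit over the stages $\sL_{r_0P}$ gives the isomorphism.
It respects $F_\bullet$ by \eqref{eq:filtration}. It respects $\iota_X$,
which on both sides is Poincar\'e duality followed by pullback to
$\sL_0$.

\emph{Step 4: the product.}
Let $S$ be the restriction of $\cZ_{(b,b')}$ to the line $(s,-s)$. Let
$j:S^\times=\Gm\times\sL_b\times\sL_{b'}\to S$ be the locus $s\ne0$, and
let $\rho$ be the ray $(0,\infty)$ oriented toward $0$. The product of
$[\xi]$ and $[\eta]$ in \cite[\S10.2]{Budur} is the image of
$\rho\times\xi\times\eta$ under the connecting map of the localization
triangle for $s=0$. Under $\kappa$, this triangle is given by the exact
sequence
\[
 0\to C(\sL_{b+b'})\to C(S)\xrightarrow{\ j^*\ }C(S^\times)\to0,
\]
which $j_*$ splits linearly. So that product is the class of the cycle
$\partial j_*(\rho\times\xi\times\eta)$ in the central fiber. Cut $\rho$ at
the point $1$. The part over $(0,1]$ contributes the boundary of a bounded
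chain. The part over $[1,\infty)$ contributes $\xi(1)*\eta(-1)$, by
Proposition~\ref{prop:operations}(iii). The class is therefore
$\cl{\xi(1)*\eta(-1)}$.

\emph{Step 5: the operator.}
In \cite[\S12.2]{Budur}, pullback by the automorphism
$(\lambda,u(t))\mapsto(\lambda,u(\lambda t))$ of $\Gm\times\sL_b$ defines a
family of operations over $\C^*$, which is evaluated on $[S^1]$. That is,
one takes the cross product with $[S^1]$, applies this pullback, and pushes
forward to $\sL_b$. Pullback by the automorphism is pushforward by its
inverse, and the inverse followed by the projection is $\act$. The result
is $\act_*([S^1]\times\xi)=\Delta\xi$.
\end{proof}

\end{document}
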